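# Parameter identification for the unrelaxed nonlocal tumor growth model with active transport and singular potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rocca, Scarpa and Signori derived optimality conditions for parameter identification in a nonlocal Cahn–Hilliard tumor model. For the model without relaxation terms they assume zero active transport $\eta$, small chemotaxis $\chi$, and a potential of quartic growth. We remove all three restrictions in dimension $d\le3$. We need only the parabolicity condition $\chi\eta<C_0$, which we show to be sharp. For a class of potentials containing the logarithmic and polynomial ones, we also prove that the parameter-to-state map is continuously Fréchet differentiable. The proofs do not use the strict separation property.

## 1. Introduction and results

Let $\Omega\subset\mathbb R^d$, $d\le3$, be a smooth bounded domain and $Q=\Omega\times(0,T)$. The model of [1,2] without relaxation is

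$$
\begin{aligned}
&\partial_t\varphi-\Delta\mu=(P\sigma-A)f(\varphi),\qquad \mu=a\varphi-J*\varphi+F'(\varphi)-\chi\sigma,\\
&\partial_t\sigma-\Delta(\sigma-\eta\varphi)=B(\sigma_S-\sigma)-C\sigma f(\varphi),\\
&\partial_{\mathbf n}\mu=\partial_{\mathbf n}(\sigma-\eta\varphi)=0,\qquad \varphi(0)=\varphi_0,\quad\sigma(0)=\sigma_0 .
\end{aligned}\tag{1.1}
$$

Here $(J*v)(x)=\int_\Omega J(x-x')v(x')\,dx'$ and $a=J*1$. We put $a_*=\inf_\Omega a$, and $C_0>0$ is a lower bound for $a_*+F''$. The parameter $u=(P,\chi,\eta,C)$ is identified by minimizing

$$
j(u)=\frac{\beta_\Omega}2\|\varphi(T)-\varphi_\Omega\|^2_{L^2(\Omega)}+\frac{\beta_Q}2\|\varphi-\varphi_Q\|_{L^2(Q)}^2+\sum_{i=1}^4\frac{\alpha_i}2|u_i-u_i^*|^2
$$

over $\mathcal U_{\rm ad}=[0,P_{\max}]\times[0,\chi_{\max}]\times[0,\eta_{\max}]\times[0,C_{\max}]$.

### 1.1 Previous results

Rocca, Scarpa and Signori [1], building on [2], obtain optimality conditions with a logarithmic potential and $\eta>0$ after adding two relaxation terms, $\varepsilon\partial_t\mu$ and $\tau\partial_t\varphi$. For (1.1) itself, their result [1, §4.4] assumes:

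- $\eta_{\max}=0$;
- $|F''(z)|\le C_F(1+z^2)$ and $F(z)\ge c_Fz^4-C_F$ on $\mathbb R$;
- smallness conditions on $\chi_{\max}$, including $\chi_{\max}^2<\frac49C_0$;
- second-order regularity of $J$.

They do not prove differentiability of the unrelaxed problem. To my knowledge this is still the best result for (1.1).

For related nonlocal models, the optimal control results of Fornoni [5] and of Davoli, Rocca, Scarpa and Trussardi [7] allow chemotaxis and singular potentials, but need viscosity. The non-viscous results of Fornoni [6] (regular potential) and of Frigeri, Lam and Signori [4] (degenerate mobility) assume $\chi=\eta=0$. Frigeri, Lam and Rocca [3] construct weak solutions for $\chi=\eta$ with $\chi^2<C_0$, and prove uniqueness for $\chi=0$. Grasselli, Melzi and Signori [8] construct non-viscous weak solutions for a singular single-well potential, with $\eta=0$ and small $\chi$.

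Differentiability with a singular potential is usually deduced from strict separation of $\varphi$ from the singularities. In three dimensions, separation is known for the uncoupled nonlocal equation [9,10]. As noted in [6], its proof does not readily extend to tumor models.

### 1.2 Hypotheses

Let $H=L^2(\Omega)$, with norm $\|\cdot\|$ and product $(\cdot,\cdot)$. Let $V=H^1(\Omega)$ and $W=\{v\in H^2(\Omega):\partial_{\mathbf n}v=0\}$. The spatial mean of $v$ is $\bar v$. We assume throughout:

- **(H1)** $J\in W^{1,1}_{\rm loc}(\mathbb R^d)$ is even.
- **(H2)** $F\in C^2(-\ell,\ell)$ with $0<\ell\le\infty$, $F'(0)=0$, and $a_*+F''\ge C_0>0$. If $\ell<\infty$, then $F'(z)\to\pm\infty$ and $F''(z)\to+\infty$ as $z\to\pm\ell$.
- **(H3)** $f\in C^1(\mathbb R)$ with $f,f'$ bounded, $A,B\in\mathbb R$, and $\sigma_S\in L^\infty(Q)$.
- **(H4)** $\varphi_0,\sigma_0\in H$, $|\varphi_0|\le\ell$ a.e., $|\varphi_0|<\ell$ on a set of positive measure, and $F(\varphi_0)\in L^1(\Omega)$. The values $F(\pm\ell)$ are understood as limits.
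- **(H5)** $\varphi_Q\in L^2(Q)$, $\varphi_\Omega\in V$ (as in [1, §4.4]), and the weights in $j$ are nonnegative.

For differentiability only, we also assume:

- **(L)** $1/(a_*+F'')$ is Lipschitz on $(-\ell,\ell)$.

Condition (L) holds for every polynomial satisfying (H2). When $a_*+\vartheta-\vartheta_0>0$, both (H2) and (L) hold for

$$F_{\log}(z)=\tfrac\vartheta2\big[(1+z)\ln(1+z)+(1-z)\ln(1-z)\big]-\tfrac{\vartheta_0}2z^2,\qquad \vartheta>0 .$$

A *solution on $[0,T']$* is a pair $\varphi,\sigma\in H^1(0,T';V^*)\cap L^2(0,T';V)$ such that $|\varphi|<\ell$ a.e., $|\bar\varphi(t)|<\ell$ for all $t\in[0,T']$, $\mu\in L^2(0,T';V)$, and (1.1) holds in the usual weak sense. Set

$$\mathcal P=\{u\in\mathbb R^4:|\chi\eta|<C_0\},\qquad \mathcal O=\{u\in\mathcal P:\text{there is a solution on }[0,T]\}.$$

With $b=a+F''(\varphi)$, the adjoint system of [1] (where $q=-\Delta p$) is

$$
\begin{aligned}
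&-\partial_tp-b\Delta p=\Phi:=\beta_Q(\varphi-\varphi_Q)-J*\Delta p-\eta\Delta r+f'(\varphi)\big[(P\sigma-A)p-C\sigma r\big],\\
&-\partial_tr-\Delta r=-\chi\Delta p+Pf(\varphi)p-(B+Cf(\varphi))r,\\
&p(T)=p_T:=\beta_\Omega(\varphi(T)-\varphi_\Omega),\qquad r(T)=0 .
\end{aligned}\tag{1.2}
$$

We will show that $\sqrt t\,\partial_t\varphi\in L^2(Q)$. However, $b$ is not known to be integrable, so we localize the first equation.

**Definition.** An *adjoint state* is a pair $p,r\in L^2(0,T;W)$ with

$$\nabla p\in L^\infty(0,T;H^d),\qquad \sqrt b\,\Delta p\in L^2(Q),\qquad r\in H^1(0,T;H),\qquad r(T)=0,$$

which satisfies the second equation of (1.2) a.e. and

$$
\int_Q\Big[p\,\partial_t\big(\theta(\varphi)\phi\big)-(b\Delta p+\Phi)\,\theta(\varphi)\phi\Big]=\int_\Omega p_T\,\theta(\varphi(T))\phi(T)\tag{1.3}
$$

for all $\theta\in C_c^\infty(-\ell,\ell)$ and all $\phi\in C^1(\overline Q)$ vanishing near $t=0$.

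Finally, let $\mathcal X=L^2(Q)\cap C([0,T];V^*)$ and

$$
\mathcal D(u;p,r)=\Big(\int_Q\sigma f(\varphi)p,\ -\int_Q\sigma\Delta p,\ -\int_Q\varphi\Delta r,\ -\int_Q\sigma f(\varphi)r\Big)+\big(\alpha_i(u_i-u_i^*)\big)_{i=1}^4 .
$$

### 1.3 Results

**Theorem 1.** *Assume (H1)–(H5).*

**(a)** *For $u\in\mathcal P$, solutions are unique. Either $u\in\mathcal O$, or there is $T_*\in(0,T]$ such that the solution exists on $[0,T']$ for all $T'<T_*$ and $|\bar\varphi(t)|\to\ell$ as $t\uparrow T_*$. The set $\mathcal O$ is open. If $\ell=\infty$, or if $f^2F''$ is bounded on $(-\ell,\ell)$, then $\mathcal O=\mathcal P$.*

**(b)** *The map $\mathcal S:u\mapsto(\varphi,\sigma)\in\mathcal X^2$ and the cost $j$ are locally Lipschitz on $\mathcal O$. In particular, a minimizer exists if $\mathcal U_{\rm ad}\subset\mathcal O$.*

**(c)** *Every local minimizer $\hat u$ of $j$ on $\mathcal U_{\rm ad}\cap\mathcal O$ has an adjoint state $(p,r)$ such that*

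$$\mathcal D(\hat u;p,r)\cdot(u-\hat u)\ge0\qquad\text{for all }u\in\mathcal U_{\rm ad}.\tag{1.4}$$

**(d)** *If (L) holds, then $\mathcal S\in C^1(\mathcal O;\mathcal X^2)$ and $j\in C^1(\mathcal O)$. Every $u\in\mathcal O$ has a distinguished adjoint state, given by (6.4), for which $\nabla j(u)=\mathcal D(u;p,r)$.*

For $F_{\log}$, boundedness of $f^2F''$ means $f(\pm1)=0$. In that case, and for polynomial potentials, all the conclusions hold on $\mathcal U_{\rm ad}$ for every $T$ as soon as $\chi_{\max}\eta_{\max}<C_0$. If $\eta_{\max}=0$, then $\chi_{\max}$ is arbitrary. When $\ell<\infty$, the alternative in (a) cannot be avoided in general: for $f\equiv1$ and $P=0$ one has $\bar\varphi(t)=\bar\varphi_0-At$.

The condition $\chi\eta<C_0$ cannot be weakened, even to $\chi\eta\le C_0$.

**Proposition 2.** *Let $J$ be constant, $F''(0)=\min F''$, and $C_0=a_*+F''(0)>0$. Let $A=B=\beta_Q=0$, $\beta_\Omega=1$, $\varphi_0=\sigma_0=0$, and $\varphi_\Omega\in V\setminus W$. If $u=(0,\chi,\eta,0)$ with $\chi\eta\ge C_0$, the zero solution has no adjoint state.*

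*Suppose moreover that $P_{\max}=C_{\max}=0$, $\chi_{\max}\eta_{\max}=C_0$, and $u^*=(0,\chi_{\max},\eta_{\max},0)$. Then the state is unique for every admissible parameter, and $u^*$ is a minimizer without an adjoint state.*

**Comparison with [1].** If $\ell=\infty$, the cutoff in (1.3) can be removed. Indeed, for a.e. $x$ the function $\varphi(x,\cdot)$ is continuous on each $[\delta,T]$. Using countably many $\theta$, we find that $p(x,\cdot)$ is locally absolutely continuous on $(0,T]$ and that (1.2) holds a.e.

Under the growth conditions of [1], estimate (4.2) below gives $\varphi\in L^\infty(0,T;L^4)$. Then $b\Delta p\in L^2(0,T;L^{4/3})$ and $p\in H^1(0,T;V^*)$. Thus (c) contains the optimality condition of [1, §4.4]. The sign of the $\chi$-integral differs between §3 and §4 of [1], and ours agrees with §3.

In its setting, [1] also asserts uniqueness of the adjoint state. I do not claim uniqueness within the class (1.3) in general, and the proofs do not need it.

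**Method.** The usual $H^{-1}$ estimate subtracts the spatial mean. Because mass is not conserved, this produces a term involving $\int F''(\varphi)$, which we cannot control. We instead place the excess mass on a moving weight supported where $\varphi$ stays away from $\pm\ell$ (Lemmas 4 and 6). Differentiability rests on a strong stability theorem for $\partial_t\psi-b\Delta\psi$ with unbounded $b$ (Lemma 7). Its key hypothesis, square integrability of $\partial_t(b^{-1/2})$, is supplied by the dissipation of (1.1).

We also use Barbu's adapted cost [11], as in [1], and the Miranville–Zelik estimate of the mean of $\mu$ [12]. Step 2 of Lemma 7 is in the spirit of the DiPerna–Lions commutator lemma [13].

## 2. Preliminaries

The letter $c$ denotes positive constants that may change from line to line. We use $V\subset L^6$, $W\subset L^\infty$ and $L^1\subset W^*$. By (H1), $a\in W^{1,\infty}(\Omega)$, and $v\mapsto J*v$ is symmetric and bounded from $H$ to $V$.

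The Neumann Laplacian extends to $\Delta:H\to W^*$ by $\langle\Delta v,w\rangle=(v,\Delta w)$. Let $\mathcal N$ be the inverse of $-\Delta$ on mean-zero elements. It is bounded from $W^*$ to $H$ and from $H$ to $W$. Put

$$\mathcal F=L^2(0,T;W^*),\qquad \mathcal Y=H^1(0,T;H)\cap L^2(0,T;W)\subset C([0,T];V),$$

$$\mathcal Z=\{\xi\in L^2(Q)\cap H^1(0,T;W^*):\xi(0)=0\}\subset\mathcal X .$$

For $\psi\in\mathcal Y$ one has $\frac d{dt}\|\nabla\psi\|^2=-2(\partial_t\psi,\Delta\psi)$.

Theorem 1 is local in $u$, so fix $u_0\in\mathcal P$. There is $\lambda>0$ with $(|\chi_0|+\lambda|\eta_0|)^2<4\lambda C_0$. Take $\lambda=|\chi_0/\eta_0|$ if $\chi_0\eta_0\neq0$, and $\lambda$ large or small otherwise. Hence there are an open ball $U$ about $u_0$ and $\gamma>0$ such that, for $u\in U$, $b\ge C_0$ and $z_1,z_2\in\mathbb R$,

$$
bz_1^2-(|\chi|+\lambda|\eta|)|z_1z_2|+\lambda z_2^2\ge\gamma(bz_1^2+z_2^2),\qquad b-\chi\eta\ge\gamma .\tag{2.1}
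$$

In Sections 3–6 all parameters lie in $U$.

We use the elementary *continuous convergence principle*: if $\Psi_n(u_n)\to\Psi(u)$ whenever $u_n\to u$, then $\Psi$ is continuous and $\Psi_n\to\Psi$ uniformly on compact sets. We also need a variant of [14, Lemma 5.1].

**Lemma 3.** *Let $I$ be a bounded interval and $\psi_n\rightharpoonup\psi$ in $L^2(I;V)$. Suppose that $0\le\omega_n\le c$, that $\omega_n\to\omega$ in measure, and that $\partial_t(\omega_n\psi_n)$ is bounded in $L^1(I;H)$. Then $\int_I\int_\Omega\omega_n(\psi_n-\psi)^2\to0$.*

*Proof.* A set bounded in $L^2(I;H)$ whose time derivatives are bounded in $L^1(I;V^*)$ is relatively compact in $L^2(I;V^*)$ [15, Corollary 4]. So $\omega_n\psi_n\to\omega\psi$ in $L^2(I;V^*)$, and therefore $\iint\omega_n\psi_n^2\to\iint\omega\psi^2$. Now expand the square. ∎

## 3. A linear estimate without an upper bound on the diffusion

For $X=(X_1,X_2)=(\xi,\zeta)$ and a $2\times2$ matrix function $\Gamma$, define

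$$\mathcal BX=-\Delta(J*\xi+\chi\zeta,\ \eta\xi)+\Gamma X .$$

If $\Gamma$ has entries in $L^\infty(0,T;H)$, then $\mathcal B:L^2(Q)^2\to\mathcal F^2$ is bounded, because $L^1\subset W^*$. Dominated convergence gives

$$
u_n\to u,\quad \Gamma_n\to\Gamma\text{ in }L^2(Q),\quad\sup_n\|\Gamma_n\|_{L^\infty(H)}<\infty\quad\Longrightarrow\quad\mathcal B_n\to\mathcal B\text{ strongly}.\tag{3.1}
$$

For $\kappa\in[0,1]$ and $k\in\mathcal F^2$, consider

$$\partial_tX-\Delta(b\xi,\zeta)=\kappa\mathcal BX+k,\qquad X\in\mathcal Z^2,\quad b\xi\in L^2(Q).\tag{3.2}$$

**Lemma 4.** *Let $b\ge C_0$ be measurable and $\|\Gamma\|_{L^\infty(H)}+\|\Gamma\|_{L^2(L^3)}\le M$. Suppose there is a function $\rho$ with*

$$\int_\Omega\rho(t)=1,\qquad\|\rho\|_{L^\infty(Q)}+\|\sqrt t\,\partial_t\rho\|_{L^2(Q)}+\|\sqrt b\,\rho\|_{L^2(Q)}\le M.\tag{3.3}$$

*Then every solution of (3.2) satisfies $\|X\|_{\mathcal X^2}\le c\|k\|_{\mathcal F^2}$, where $c$ depends only on $M,U,\lambda,\gamma,C_0,J,\Omega,T$.*

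*Proof.* Put

$$m_i=\langle X_i,1\rangle,\qquad N=\|\sqrt b\,\xi\|^2+\|\zeta\|^2,\qquad D(t)=\int_0^t\big(N+\|k\|_{W^*}^2\big).$$

Testing (3.2) with constants gives, for $m=(m_1,m_2)$,

$$|m'|\le c\big(\sqrt N+\|k\|_{W^*}\big),\qquad |m(t)|^2\le c\,tD(t).\tag{3.4}$$

Let $\rho_1=\rho$, $\rho_2=|\Omega|^{-1}$, and $\psi_i=\mathcal N(X_i-m_i\rho_i)$. By (3.3) and (3.4), $\psi_i\in\mathcal Y$ and $\psi_i(0)=0$. Also

$$\tfrac12\tfrac d{dt}\|\nabla\psi_i\|^2=\langle\partial_t(X_i-m_i\rho_i),\psi_i\rangle,\qquad \langle\Delta v,\psi_i\rangle=-(v,X_i-m_i\rho_i)\quad(v\in H).$$

Therefore

$$
\begin{aligned}
\tfrac12\tfrac d{dt}\|\nabla\psi_1\|^2+(b\xi-\kappa\chi\zeta,\xi)&=m_1(b\xi-\kappa\chi\zeta,\rho)+\kappa(\nabla J*\xi,\nabla\psi_1)\\
&\quad+\langle\kappa(\Gamma X)_1+k_1-m_1'\rho-m_1\partial_t\rho,\psi_1\rangle,\\
\tfrac12\tfrac d{dt}\|\nabla\psi_2\|^2+(\zeta-\kappa\eta\xi,\zeta)&=m_2(\zeta-\kappa\eta\xi,\rho_2)+\langle\kappa(\Gamma X)_2+k_2,\psi_2\rangle .
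\end{aligned}
$$

Let $E=\|\nabla\psi_1\|^2+\lambda\|\nabla\psi_2\|^2$. We have

$$\|\psi_i\|_{L^6}\le c\sqrt E,\qquad \|\psi_i\|_W\le c(\sqrt N+|m|),\qquad |(b\xi,\rho)|\le\sqrt N\,\|\sqrt b\,\rho\|.$$

Add the first identity to $\lambda$ times the second and use (2.1):

$$
\begin{aligned}
\tfrac12E'+\gamma N\le c\Big[&|m|\big(1+\|\sqrt b\,\rho\|\big)\sqrt N+\big(1+\|\Gamma\|_{L^3}\big)\sqrt{NE}\\
&+\|k\|_{W^*}\big(\sqrt N+|m|+\sqrt E\big)+|m|\,\|\partial_t\rho\|\sqrt E\Big].
\end{aligned}
$$

Young's inequality and (3.4) yield

$$(E+\gamma D)'\le c\big(1+\|\sqrt b\,\rho\|^2+\|\Gamma\|_{L^3}^2+t\|\partial_t\rho\|^2\big)(E+\gamma D)+c\|k\|_{W^*}^2 .$$

The coefficient is integrable. Gronwall's lemma and $\|X\|_{V^*}\le c(\sqrt E+|m|)$ complete the proof. ∎

If $b$ is bounded, we may take $\rho=|\Omega|^{-1}$. The method of continuity, starting from $b=C_0$ and $\kappa=0$, then shows that (3.2) is uniquely solvable. We write $X=\mathcal Lk$ for $\kappa=1$ and $X=\mathcal Tk$ for $\kappa=0$.

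**Differences of states.** Let $G(z)=F(z)-F(0)+a_*z^2/2$, so that $G''\ge C_0$. Let $(\varphi,\sigma)$ and $(\tilde\varphi,\tilde\sigma)$ be solutions with parameters $u$ and $u+h$. Write $[g]=\int_0^1g'(\varphi+s(\tilde\varphi-\varphi))\,ds$. Then $X=(\tilde\varphi-\varphi,\tilde\sigma-\sigma)$ solves (3.2) with $\kappa=1$ and

$$
\begin{gathered}
b=a-a_*+[G'],\qquad \Gamma=\begin{pmatrix}(P\sigma-A)[f]&Pf(\tilde\varphi)\\-C\sigma[f]&-B-Cf(\tilde\varphi)\end{pmatrix},\\
k=\mathcal Kh:=\big(h_P\tilde\sigma f(\tilde\varphi)-h_\chi\Delta\tilde\sigma,\ -h_C\tilde\sigma f(\tilde\varphi)-h_\eta\Delta\tilde\varphi\big).
\end{gathered}\tag{3.5}
$$

Note that $b\xi=\tilde\mu-\mu+J*\xi+\chi\zeta+h_\chi\tilde\sigma\in L^2(Q)$ and $|\Gamma|\le c(1+|\sigma|)$.

## 4. The state system

For integers $n\ge C_0$, define $G_n\in C^2(\mathbb R)$ by $G_n(0)=G_n'(0)=0$ and

$$G_n''=\min(G'',n)\ \text{ on }(-\ell,\ell),\qquad G_n''=n\ \text{ elsewhere}.$$

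On $(-\ell,\ell)$ we have $0\le G_n\le G$ and $|G_n'|\le|G'|$. On each compact subinterval, $G_n=G$ for large $n$. The *regularized system* is (1.1) with

$$\mu=G_n'(\varphi)+K\varphi-\chi\sigma,\qquad K\varphi:=(a-a_*)\varphi-J*\varphi,$$

and with no constraint on $\varphi$. Its diffusion coefficient is $b_n=a-a_*+G_n''(\varphi)\ge C_0$.

**Lemma 5.** *The regularized system has a unique weak solution on $[0,T]$. Uniformly in $n$ and $u\in U$,*

$$
\begin{gathered}
\|(\varphi,\sigma)\|_{L^\infty(H)\cap L^2(V)}+\|\bar\varphi'\|_{L^\infty(0,T)}\le c,\\
\|\varphi(t)\|^2+\lambda\|\sigma(t)\|^2\le\|\varphi_0\|^2+\lambda\|\sigma_0\|^2+ct.
\end{gathered}\tag{4.1}
$$

*If $|\bar\varphi|\le\ell_1<\ell$ on $[0,T']$, then*

$$
\begin{aligned}
\sup_{0<t\le T'}\Big(\int_\Omega G_n(\varphi)&+t\|(\varphi,\sigma,\mu,G_n'(\varphi))\|_V^2\Big)\\
&+\int_0^{T'}\Big(\|\mu\|_V^2+t\|\sqrt{b_n}\,\partial_t\varphi\|^2+t\|\partial_t\sigma\|^2\Big)\le c,
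\end{aligned}\tag{4.2}
$$

*where $c$ depends on $\ell_1$ but not on $n,u,T'$. With $c$ depending on $n$, (4.2) always holds for $T'=T$.*

*Proof.* Let $w=\sigma-\eta\varphi$, and let $S,R$ be the right-hand sides of the two evolution equations.

The estimates below apply to the Galerkin approximations built on the Neumann eigenfunctions, since every test function used lies in the Galerkin space. For fixed $n$, these estimates and the Aubin–Lions lemma give a solution with

$$\varphi,\sigma,\mu\in H^1(\delta,T;H)\cap L^\infty(\delta,T;V),\qquad \mu,w\in L^2(\delta,T;W)\qquad(\delta>0).$$

This regularity justifies the same computations for the solution itself. Uniqueness follows from (3.5), with $G_n$ in place of $G$, and Lemma 4 with constant $\rho$.

*Step 1.* Test the equations with $\varphi$ and $\lambda\sigma$. Since

$$\nabla\mu=b_n\nabla\varphi+\varphi\nabla a-\nabla J*\varphi-\chi\nabla\sigma$$

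and $|S|+|R|\le c(1+|\sigma|)$, (2.1) gives

$$\tfrac d{dt}\big(\|\varphi\|^2+\lambda\|\sigma\|^2\big)+c^{-1}\big(\|\nabla\varphi\|^2+\|\nabla\sigma\|^2\big)\le c\big(1+\|\varphi\|^2+\|\sigma\|^2\big).$$

Together with $\bar\varphi'=\bar S$, this proves (4.1) and $\|S\|+\|R\|\le c$.

*Step 2.* We claim that

$$\|\mu\|_V\le c_1(1+\|\nabla\mu\|).\tag{4.3}$$

Since $G_n'$ is Lipschitz, this always holds with $c_1=c_1(n)$. If $|\bar\varphi|\le\ell_1$, choose $\ell_2\in(\ell_1,\ell)$. Treating $|z|\ge\ell_2$ and $|z|<\ell_2$ separately, we get

$$(\ell_2-\ell_1)|G_n'(z)|\le G_n'(z)(z-\bar\varphi)+c.$$

Moreover,

$$(G_n'(\varphi),\varphi-\bar\varphi)=(\mu-\bar\mu-K\varphi+\chi\sigma,\varphi-\bar\varphi)\le c(1+\|\nabla\mu\|).$$

This bounds $\bar\mu$, so (4.3) holds with $c_1=c_1(\ell_1)$. It remains to prove (4.2) with a constant depending on $c_1$.

*Step 3.* Testing the first equation with $\mu+\chi\sigma$ gives

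$$\frac d{dt}\Big(\int_\Omega G_n(\varphi)+\tfrac12(K\varphi,\varphi)\Big)+\|\nabla\mu\|^2=-\chi(\nabla\mu,\nabla\sigma)+(S,\mu+\chi\sigma).$$

By (4.1), (4.3) and (H4), $G_n(\varphi)$ is bounded in $L^\infty(L^1)$ and $\mu$ is bounded in $L^2(V)$.

*Step 4.* Put

$$\mathcal E=\tfrac12\big(\|\nabla\mu\|^2+\lambda\|\nabla w\|^2\big),\qquad N=\|\sqrt{b_n}\,\partial_t\varphi\|^2+\|\partial_t\sigma\|^2.$$

Test the equations with $\partial_t\mu=b_n\partial_t\varphi-J*\partial_t\varphi-\chi\partial_t\sigma$ and with $\lambda\partial_tw$. We have

$$|(J*\partial_t\varphi,\partial_t\varphi)|\le c\|\partial_t\varphi\|\,\|\partial_t\varphi\|_{V^*}\le c\sqrt N(1+\|\nabla\mu\|).$$

Using (2.1) and $\|R\|\le c$, we obtain

$$\mathcal E'+\tfrac\gamma2N\le c(1+\mathcal E)+(S,\partial_t\mu),\tag{4.4}$$

with $c$ independent of $c_1$. Next, $(S,\partial_t\mu)=\frac d{dt}(S,\mu)-\int_\Omega\mu\,\partial_tS$, and

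$$\Big|\int_\Omega\mu\,\partial_tS\Big|\le c\sqrt N\,(1+\|\sigma\|_{L^3})\|\mu\|_{L^6}.$$

By (4.3), $E=\mathcal E-(S,\mu)+c_2\ge1+\mathcal E/2$ for a suitable constant $c_2$. Hence

$$E'+\tfrac\gamma4N\le c(1+\|\sigma\|_V^2)E .$$

Steps 1 and 3 bound $\int_0^{T'}E$, so in particular $\liminf_{t\to0}tE(t)=0$. Multiplying by $t$ and applying Gronwall's lemma bounds $tE$ and $\int tN$. Finally, (2.1) and the identities

$$(b_n-\chi\eta)\nabla\varphi=\nabla\mu+\chi\nabla w+\nabla J*\varphi-\varphi\nabla a,\qquad G_n'(\varphi)=\mu-K\varphi+\chi\sigma$$

give the remaining bounds in (4.2). ∎

From now on, $(\varphi_n,\mu_n,\sigma_n)$ denotes the regularized solution with index $n$ and parameter $u_n$.

**Lemma 6.** *Let $u_n\to u\in U$ along a sequence $n\to\infty$, and suppose $|\bar\varphi_n|\le\ell_1<\ell$ on $[0,T']$. Then (1.1) has exactly one solution on $[0,T']$. It satisfies $\sqrt t\,\partial_t\varphi\in L^2(0,T';H)$, and:*

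1. *$(\varphi_n,\sigma_n)\to(\varphi,\sigma)$ in $C([0,T'];H)^2$, $\varphi_n(T')\rightharpoonup\varphi(T')$ in $V$, and $b_n\to a+F''(\varphi)$ in measure.*
2. *There is $0\le\theta\in C_c^\infty(-\ell,\ell)$, depending only on $\varphi$, with the following properties. For large $n$, the weights $\rho_n=\theta(\varphi_n)/\int_\Omega\theta(\varphi_n)$ satisfy (3.3) for $b_n$ on $(0,T')$, with $M$ independent of $n$. The functions $\sqrt{b_n}\rho_n$ are uniformly bounded. For every $\delta>0$, $\rho_n\to\rho=\theta(\varphi)/\int_\Omega\theta(\varphi)$ in $C([0,T'];H)\cap H^1(\delta,T';W^*)$.*

*Proof. Compactness.* By (4.2), the pairs $(\varphi_n,\sigma_n)$ are relatively compact in $C([\delta,T'];H)^2$ and bounded in $H^1(0,T';V^*)^2$. So as $t\to0$ they converge weakly in $H^2=H\times H$ to the initial data, uniformly in $n$. The second line of (4.1) makes this convergence strong, uniformly in $n$. Hence a subsequence converges in $C([0,T'];H)^2$.

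If $z_n\to z$ with $|z|\ge\ell$, then $|G_n'(z_n)|\to\infty$ by monotonicity and (H2). So (4.2) and Fatou's lemma give $|\varphi(t)|<\ell$ a.e. in $\Omega$, for every $t>0$. Consequently $G_n'(\varphi_n)\to G'(\varphi)$ and $G_n''(\varphi_n)\to G''(\varphi)$ in measure. By (4.1) and (4.2), the limit is a solution with the stated regularity, and assertion 1 holds along the subsequence.

*The weights.* For every $t\in[0,T']$, including $t=0$ by (H4), the set $\{|\varphi(t)|<\ell\}$ has positive measure. Since $\varphi\in C([0,T'];H)$ and $[0,T']$ is compact, a single $\theta\ge0$ satisfies $\min_t\int_\Omega\theta(\varphi(t))>0$. The integrals $\int_\Omega\theta(\varphi_n(t))$ are then bounded below for large $n$. The bounds in assertion 2 follow from (4.2) and the boundedness of $G''$ on $\operatorname{supp}\theta$.

On $(\delta,T')$, the sequence $\mu_n$ converges in measure and is bounded in $L^\infty(V)\cap L^2(W)$. Hence it converges in $L^2(V)$, and so $\partial_t\varphi_n\to\partial_t\varphi$ in $L^2(\delta,T';V^*)$. Write

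$$\partial_t\big(\theta(\varphi_n)-\theta(\varphi)\big)=\theta'(\varphi_n)\,\partial_t(\varphi_n-\varphi)+\big(\theta'(\varphi_n)-\theta'(\varphi)\big)\partial_t\varphi .$$

Since $\|\theta'(\varphi_n)v\|_V\le c(1+\|\varphi_n\|_V)\|v\|_W$, the first term tends to zero in $L^2(\delta,T';W^*)$. The second tends to zero in $L^2(\delta,T';H)$ by dominated convergence. Pairing with $1$ shows that the normalizing integrals converge in $H^1(\delta,T')$. This proves assertion 2.

*Uniqueness.* Let $(\tilde\varphi,\tilde\sigma)$ be another solution, and consider (3.5) with $h=0$. Choose $\ell'<\ell''<\ell$ with $\operatorname{supp}\theta\subset[-\ell',\ell']$. Where $\rho\ne0$, either $|\tilde\varphi|\le\ell''$ or $|\tilde\varphi-\varphi|\ge\ell''-\ell'$. In both cases $[G']\le c(1+|G'(\tilde\varphi)|)$. The right-hand side is integrable, because $G'(\tilde\varphi)=\tilde\mu-K\tilde\varphi+\chi\tilde\sigma$. So $\rho$ satisfies (3.3) for the coefficient $b$ in (3.5), and Lemma 4 gives $X=0$. It follows that the whole sequence converges. ∎

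### Proof of Theorem 1(a)

Let $u_n\to u_0$ along any sequence $n\to\infty$. By (4.1), a subsequence of $\bar\varphi_n$ converges uniformly on $[0,T]$ to some $m$. Let $T_*$ be the first time at which $|m|=\ell$, with $T_*=\infty$ if there is none. By (H4), $T_*>0$.

On every $[0,T']$ with $T'\le T$ and $T'<T_*$, Lemma 6 gives a unique solution, and its mean is $m$. Thus $u_0\in\mathcal O$ if and only if $T_*=\infty$. This proves uniqueness, the alternative, and the case $\ell=\infty$.

If $u_0\in\mathcal O$, we have shown that $\bar\varphi_n\to\bar\varphi$ uniformly along every such sequence. Arguing by contradiction, we can shrink $U$ and find $n_0$ and $\ell_1<\ell$ such that

$$|\bar\varphi_n|\le\ell_1\ \text{ on }[0,T]\quad\text{for all }n\ge n_0\text{ and all parameters in }U.\tag{4.5}$$

Lemma 6 then gives $U\subset\mathcal O$. So $\mathcal O$ is open.

Finally, suppose that $\ell<\infty$, that $f^2F''$ is bounded, and that $T_*\le T$. Then $f(\pm\ell)=0$. Since $|G_n'(z)|\ge n(|z|-\ell)$ for $|z|\ge\ell$,

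$$f^2G_n''\le c\big(1+|G_n'|^2/n\big)\quad\text{on }\mathbb R .$$

Let $t_0=T_*/2<T'<T_*$. By (4.2), $\sigma_n$ and $G_n'(\varphi_n)$ are bounded in $L^\infty(t_0,T';L^4)$. So for $n\ge n(T')$ we have $\|\sqrt{b_n}\,S_n\|\le c$ on $[t_0,T']$, with $c$ independent of $T'$. The last term of (4.4) is then at most $c\sqrt N$. Gronwall's lemma, started at $t_0$, bounds $\partial_t\sigma_n$ in $L^2(t_0,T';H)$ independently of $T'$.

Hence $\Delta w=\partial_t\sigma-R\in L^2(t_0,T_*;H)$, and $\sigma=w+\eta\varphi\in L^2(t_0,T_*;L^\infty)$. Since $|f(z)|\le c(\ell-|z|)$ on $(-\ell,\ell)$,

$$|\bar\varphi'|\le c\big(1+\|\sigma\|_{L^\infty}\big)\big(\ell-|\bar\varphi|\big).$$

By Gronwall's lemma, $\ell-|\bar\varphi|$ stays bounded away from zero on $[t_0,T_*)$. This is a contradiction. ∎

## 5. Lipschitz dependence and optimality conditions

From now on, $u_0\in\mathcal O$ and (4.5) holds. Let $\mathcal S_n$ and $j_n$ be the regularized state map and cost. By Lemma 6 and continuous convergence, $\mathcal S_n\to\mathcal S$ and $j_n\to j$ locally uniformly on $U$.

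**The regularized maps are $C^1$.** Fix $n$. By (3.5),

$$\mathcal S_n(u+h)-\mathcal S_n(u)=\mathcal L\mathcal Kh,$$

and Lemma 4 shows that $\mathcal S_n$ is Lipschitz. So, as functions of $(u,h)$, the operator $\mathcal K$ is continuous, $\Gamma$ is continuous in $L^2(Q)$, and $b$ is uniformly bounded and continuous in measure. If $\hat{\mathcal L}$ corresponds to other coefficients and $X=\mathcal Lk$, then

$$\hat{\mathcal L}k-\mathcal Lk=\hat{\mathcal L}\Big[\big(\Delta((\hat b-b)\xi),0\big)+(\hat{\mathcal B}-\mathcal B)X\Big].$$

By (3.1), $\mathcal L$ is therefore strongly continuous in $(u,h)$. Hence $\mathcal S_n\in C^1(U;\mathcal X^2)$ and

$$D\mathcal S_n(u_n)=\mathcal L_n\mathcal K_n.$$

Here $\mathcal L_n,\mathcal K_n,\mathcal B_n$ are formed from (3.5) with $G_n$ in place of $G$ and both states equal to $(\varphi_n,\sigma_n)$.

The increment of the terminal cost is

$$\beta_\Omega\Big\langle\tilde\varphi(T)-\varphi(T),\ \tfrac12\big(\tilde\varphi(T)+\varphi(T)\big)-\varphi_\Omega\Big\rangle_{V^*,V}.$$

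By (4.2), $\varphi(T)$ is bounded in $V$, so it depends weakly continuously on $u$ in $V$. Therefore $j_n\in C^1(U)$. The derivative of its two tracking terms at $u_n$ is $\Lambda_n\mathcal L_n\mathcal K_n$, where

$$\Lambda_nX=\beta_Q\int_Q(\varphi_n-\varphi_Q)\xi+\beta_\Omega\langle\xi(T),\varphi_n(T)-\varphi_\Omega\rangle .$$

Define $Z_n=(p_n,r_n)=\mathcal L_n^*\Lambda_n\in L^2(0,T;W)^2$. By the formula for $\mathcal K_n$,

$$\nabla j_n(u_n)=\mathcal D_n(u_n;p_n,r_n),\tag{5.1}$$

where $\mathcal D_n$ is $\mathcal D$ with the state $(\varphi_n,\sigma_n)$. For every $X\in\mathcal Z^2$,

$$\int_0^T\langle\partial_tX,Z_n\rangle-\int_Q\big(b_n\xi\Delta p_n+\zeta\Delta r_n+X\cdot\mathcal B_n^*Z_n\big)=\Lambda_nX .$$

Take first $X$ compactly supported in time, and then general $X$. This shows that $Z_n\in\mathcal Y^2$ and that $Z_n$ solves the regularized version of (1.2):

$$
\begin{gathered}
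-\partial_tp_n-b_n\Delta p_n=\Phi_n:=\beta_Q(\varphi_n-\varphi_Q)+(\mathcal B_n^*Z_n)_1,\qquad-\partial_tr_n-\Delta r_n=(\mathcal B_n^*Z_n)_2,\\
p_n(T)=\beta_\Omega(\varphi_n(T)-\varphi_\Omega),\qquad r_n(T)=0.
\end{gathered}\tag{5.2}
$$

### Proof of Theorem 1(b)

Along every sequence $u_n\to u\in U$ with $n\to\infty$, Lemmas 4 and 6 bound $\mathcal L_n$, $\mathcal K_n$ and $\Lambda_n$. Arguing by contradiction, $D\mathcal S_n$ and $\nabla j_n$ are therefore uniformly bounded on a ball about $u_0$ for large $n$. Letting $n\to\infty$ proves the Lipschitz bounds. The existence of a minimizer follows from the compactness of $\mathcal U_{\rm ad}$. ∎

### Proof of Theorem 1(c)

*Limits of adjoint states.* Let $u_n\to u\in U$. The sequence $Z_n$ is bounded in $L^2(0,T;W)^2$. We claim that each weak limit point $Z=(p,r)$ is an adjoint state for $u$.

By (3.1), $\mathcal B_n^*Z_n\rightharpoonup\mathcal B^*Z$ in $L^2(Q)^2$. So $\Phi_n\rightharpoonup\Phi$ in $L^2(Q)$, and the equation and terminal condition for $r_n$ pass to the limit.

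Testing the first equation of (5.2) with $-\Delta p_n$ bounds $\nabla p_n$ in $L^\infty(0,T;H^d)$ and $\sqrt{b_n}\Delta p_n$ in $L^2(Q)$. Since $b_n^{-1/2}\to b^{-1/2}$ boundedly in measure, both bounds pass to the limit.

For $\theta\in C_c^\infty(-\ell,\ell)$, the functions

$$\partial_t\big(\theta(\varphi_n)p_n\big)=\theta'(\varphi_n)p_n\partial_t\varphi_n-\theta(\varphi_n)(b_n\Delta p_n+\Phi_n)$$

are bounded in $L^1(\delta,T;H)$, because $W\subset L^\infty$. Apply Lemma 3 with $\omega_n=\theta_1(\varphi_n)$, where $\theta_1\in C_c^\infty(-\ell,\ell)$ and $\theta_1\ge|\theta'|^2$. It gives

$$\theta'(\varphi_n)p_n\to\theta'(\varphi)p\quad\text{in }L^2(\delta,T;H).$$

Also $\partial_t\varphi_n\rightharpoonup\partial_t\varphi$ in that space, and $b_n\theta(\varphi_n)\to b\theta(\varphi)$ boundedly in measure. We may therefore pass to the limit in the identity (1.3) written for $p_n$. This proves the claim. By (5.1), along the same subsequence,

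$$\nabla j_n(u_n)\to\mathcal D(u;p,r).\tag{5.3}$$

*The variational inequality.* Take $u_0=\hat u$. Let $U_1\subset U$ be a closed ball about $\hat u$ such that $\hat u$ minimizes $j$ on $U_1\cap\mathcal U_{\rm ad}$. Let $u_n$ minimize $j_n+|\cdot-\hat u|^2$ on this set. Then

$$|u_n-\hat u|^2\le2\sup_{U_1}|j_n-j|\to0.$$

For large $n$, the point $u_n$ is interior to $U_1$. Hence

$$\big(\nabla j_n(u_n)+2(u_n-\hat u)\big)\cdot(u-u_n)\ge0\qquad\text{for all }u\in\mathcal U_{\rm ad}.$$

Now (5.3) gives (1.4). ∎

## 6. Continuous differentiability

Let $b\ge C_0$ be bounded and measurable, and let $\phi\in L^2(Q)$. Then

$$\partial_t\psi-b\Delta\psi=\phi,\qquad\psi(0)=0$$

has a unique solution in $\mathcal Y$, and $|\psi|\le t\|\phi\|_{L^\infty}$ if $\phi$ is bounded. Indeed, testing with $-\Delta\psi$ gives uniqueness and a bound in $\mathcal Y$. For existence, approximate $b$ by smooth functions and $\phi$ by smooth compactly supported functions, preserving their bounds. The classical maximum principle passes to the weak limit.

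**Lemma 7.** *Let $b_n\in L^\infty(Q)$, $b_n\ge C_0$, and $y_n=b_n^{-1/2}$. Suppose that $y_n\to y$ in measure, that $y>0$ a.e., and that $\sqrt t\,\partial_ty_n$ is bounded in $L^2(Q)$. Let $g_n\to g$ in $L^2(Q)$, and let $\psi_n\in\mathcal Y$ solve*

$$y_n\partial_t\psi_n+v_n=g_n,\qquad v_n:=-\Delta\psi_n/y_n,\qquad\psi_n(0)=0 .$$

*Then $v_n$ converges in $L^2(Q)$ and $\nabla\psi_n$ converges in $C([0,T];H^d)$. The limits depend only on $y$ and $g$.*

*Proof.* Multiplying the equation by $v_n$ gives

$$\|\nabla\psi_n(t)\|^2+2\int_0^t\|v_n\|^2=2\int_0^t(g_n,v_n).\tag{6.1}$$

So the linear maps $g_n\mapsto(v_n,\nabla\psi_n)$ are uniformly bounded. Since $yL^\infty(Q)$ is dense in $L^2(Q)$, it suffices to treat $g_n=y_n\phi$ and $g=y\phi$ with $|\phi|\le1$. In this case $|\psi_n|\le t$.

*Step 1: weak limits.* Along a subsequence, $\psi_n\rightharpoonup\psi$ in $L^2(0,T;W)$ and $v_n\rightharpoonup v$ in $L^2(Q)$. The functions

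$$\partial_t(y_n\psi_n)=g_n-v_n+\psi_n\partial_ty_n$$

are bounded in $L^2(Q)$. Lemma 3 and $y>0$ show that $\psi_n\to\psi$ in measure. Therefore

$$|\psi|\le ct,\qquad-\Delta\psi=yv,\qquad\partial_t(y\psi)=g-v+\psi\,\partial_ty .\tag{6.2}$$

*Step 2: energy identity.* We show that every pair $\psi\in L^2(0,T;W)$, $v\in L^2(Q)$ satisfying (6.2) obeys

$$\|\nabla\psi(t)\|^2=e(t):=2\int_0^t(g-v,v)\qquad\text{for a.e. }t.\tag{6.3}$$

Write $\psi^\epsilon=\psi(\cdot+\epsilon)$ and $D_\epsilon\psi=(\psi^\epsilon-\psi)/\epsilon$, and likewise for other functions. Then

$$yD_\epsilon\psi=D_\epsilon(y\psi)-\psi^\epsilon D_\epsilon y,\qquad y^\epsilon D_\epsilon\psi=D_\epsilon(y\psi)-\psi D_\epsilon y .$$

Because $\psi$ is bounded, both expressions converge to $g-v$ in $L^2_{\rm loc}(0,T;H)$. Hence

$$D_\epsilon\|\nabla\psi\|^2=(v,yD_\epsilon\psi)+(v^\epsilon,y^\epsilon D_\epsilon\psi)\to2(v,g-v)\quad\text{in }L^1_{\rm loc}(0,T).$$

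Thus $\|\nabla\psi\|^2-e$ is a.e. constant. The constant is zero, since $\|\nabla\psi(t)\|^2=(yv,\psi)\le ct\|v(t)\|$ and $v\in L^2(Q)$.

The difference of two solutions of (6.2) solves (6.2) with $g=0$. By (6.3), the pair $(v,\nabla\psi)$ is therefore determined by $(y,g)$.

*Step 3: strong convergence.* Let $t_n\to t_*$ in $[0,T]$. If $t_*=0$, then (6.1) gives $\nabla\psi_n(t_n)\to0$. Suppose $t_*>0$, and extract a subsequence with $\psi_n(t_n)\rightharpoonup\psi_*$ in $V$. We have

$$y_n(s)\big(\psi_n(s)-\psi_n(t_n)\big)=(y_n\psi_n)(s)-(y_n\psi_n)(t_n)-\psi_n(t_n)\big(y_n(s)-y_n(t_n)\big).$$

For $s,t_n\ge t_*/2$, the right-hand side has norm at most $c|s-t_n|^{1/2}$. Passing to the limit gives, for a.e. $s\ge t_*/2$,

$$\big|(\nabla\psi(s),\nabla\psi(s)-\nabla\psi_*)\big|=\big|\big(v(s),y(s)(\psi(s)-\psi_*)\big)\big|\le c|s-t_*|^{1/2}\|v(s)\| .$$

The average of the last expression over $(t_*-\delta,t_*)$ is at most $c\|v\|_{L^2(t_*-\delta,t_*;H)}$, which tends to zero with $\delta$. Expanding the square and using (6.3), we obtain

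$$0\le\lim_{\delta\to0}\frac1\delta\int_{t_*-\delta}^{t_*}\|\nabla\psi(s)-\nabla\psi_*\|^2\,ds=\|\nabla\psi_*\|^2-e(t_*).\tag{$*$}$$

By (6.1) and $(*)$,

$$\lim_n\Big(\|\nabla\psi_n(t_n)\|^2+2\int_0^{t_n}\|v_n\|^2\Big)=e(t_*)+2\int_0^{t_*}\|v\|^2\le\|\nabla\psi_*\|^2+2\int_0^{t_*}\|v\|^2 .$$

Weak lower semicontinuity forces equality. So $\nabla\psi_n(t_n)$ and $\mathbf 1_{(0,t_n)}v_n$ converge strongly, and the limit in $(*)$ is zero. The latter fact determines $\nabla\psi_*$ from $\nabla\psi$ and $t_*$, independently of the subsequence.

Taking $t_n=T$ gives $v_n\to v$ in $L^2(Q)$. Continuous convergence on $[0,T]$ gives the uniform convergence of $\nabla\psi_n$. ∎

### Proof of Theorem 1(d)

Let $u_n\to u\in U$, and let $b_n,\rho_n$ be as in Lemma 6. By (L), the functions $1/G_n''$ have a common Lipschitz constant $L$. Thus $|\partial_tb_n|\le Lb_n^2|\partial_t\varphi_n|$, and $y_n=b_n^{-1/2}$ satisfies

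$$|\partial_ty_n|\le\tfrac L2\sqrt{b_n}\,|\partial_t\varphi_n| .$$

By (4.2) and Lemma 6, the hypotheses of Lemma 7 hold with $y=(a+F''(\varphi))^{-1/2}$.

*The uncoupled operators.* The operators $\mathcal T_n:\mathcal F^2\to\mathcal X^2$ associated with $b_n$ are uniformly bounded by Lemma 4. Their second components do not depend on $n$. To prove strong convergence of the first components, it suffices to consider $k\in\mathcal F$ vanishing near $t=0$. Put

$$m(t)=\int_0^t\langle k,1\rangle,\qquad g_n=y_n\,\mathcal N\big(k-\partial_t(m\rho_n)\big)-m\sqrt{b_n}\,\rho_n .$$

By assertion 2 of Lemma 6, $g_n$ converges in $L^2(Q)$ to a limit depending only on $u$ and $k$. With $\psi_n,v_n$ as in Lemma 7, set

$$\xi_n=m\rho_n-\Delta\psi_n=m\rho_n+y_nv_n .$$

Then $\partial_t\psi_n=\mathcal N(k-\partial_t(m\rho_n))-b_n\xi_n$. Applying $-\Delta$ gives

$$\partial_t\xi_n-\Delta(b_n\xi_n)=k,\qquad \xi_n(0)=0.$$

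By Lemma 7, $\xi_n$ converges in $\mathcal X$. Hence $\mathcal T_n$ converges strongly to an operator $\mathcal T_u$ that depends only on $u$.

*The coupled operators.* By (3.1), $\mathcal A_n=\mathcal B_n\mathcal T_n$ converges strongly on $\mathcal F^2$ to an operator $\mathcal A_u$. For $k\in\mathcal F^2$ and $\kappa\in[0,1]$, the function $X=\mathcal T_nk$ solves (3.2) with datum $(I-\kappa\mathcal A_n)k$. By Lemma 4,

$$\|k\|_{\mathcal F^2}\le\|(I-\kappa\mathcal A_n)k\|_{\mathcal F^2}+c\|X\|_{\mathcal X^2}\le c\|(I-\kappa\mathcal A_n)k\|_{\mathcal F^2}.$$

This bound passes to $\mathcal A_u$. By the method of continuity, $I-\mathcal A_n$ and $I-\mathcal A_u$ are invertible with uniformly bounded inverses. The identity

$$(I-\mathcal A_n)^{-1}-(I-\mathcal A_u)^{-1}=(I-\mathcal A_n)^{-1}(\mathcal A_n-\mathcal A_u)(I-\mathcal A_u)^{-1}$$

then shows that

$$\mathcal L_n=\mathcal T_n(I-\mathcal A_n)^{-1}\to\mathcal L_u:=\mathcal T_u(I-\mathcal A_u)^{-1}\quad\text{strongly}.$$

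*Conclusion.* Let $\mathcal K_u$ and $\Lambda_u$ be formed with the state $\mathcal S(u)$. By Lemma 6, $\mathcal K_n\to\mathcal K_u$ in norm and $\Lambda_n\to\Lambda_u$ weakly-$*$. Hence $D\mathcal S_n(u_n)\to\mathcal L_u\mathcal K_u$. Moreover, the whole sequence $Z_n$ converges weakly to

$$(p,r):=\mathcal L_u^*\Lambda_u.\tag{6.4}$$

By Section 5 this is an adjoint state, and $\nabla j_n(u_n)\to\mathcal D(u;p,r)$.

These limits depend only on $u$. By continuous convergence, $D\mathcal S_n$ and $\nabla j_n$ converge locally uniformly to continuous limits. Since $\mathcal S_n\to\mathcal S$ and $j_n\to j$, both $\mathcal S$ and $j$ are $C^1$, with

$$D\mathcal S(u)=\mathcal L_u\mathcal K_u,\qquad \nabla j(u)=\mathcal D(u;p,r).\qquad ∎$$

## 7. Sharpness: proof of Proposition 2

Suppose $(p,r)$ is an adjoint state for the zero solution. Since $J$ is constant, $b=C_0$ and $J*\Delta p=0$. Choosing $\theta(0)=1$ in (1.3), we get $p,r\in\mathcal Y$ and

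$$-\partial_t\begin{pmatrix}p\\r\end{pmatrix}=\begin{pmatrix}C_0&-\eta\\-\chi&1\end{pmatrix}\Delta\begin{pmatrix}p\\r\end{pmatrix},\qquad p(T)=-\varphi_\Omega,\quad r(T)=0 .$$

If $\chi\eta\ge C_0$, the matrix has an eigenvalue $-\nu\le0$. Because $\chi\neq0$, it has a corresponding left eigenvector of the form $(1,\omega)$. Then $\psi=p+\omega r\in\mathcal Y$ solves $\partial_t\psi=\nu\Delta\psi$.

If $\nu=0$, then $\psi$ is constant in time. If $\nu>0$, it solves the forward heat equation. In both cases $\psi(T)\in W$, which contradicts $\psi(T)=-\varphi_\Omega\notin W$.

For the second assertion, Theorem 1 shows that zero is the only state for every admissible $u\ne u^*$. At $u=u^*$, any solution has zero means. Test with $\mathcal N\varphi$ and $\lambda\mathcal N\sigma$, where $\lambda=\chi/\eta$, and use $G'(\varphi)\varphi\ge C_0\varphi^2=\chi\eta\varphi^2$. This gives

$$\tfrac12\tfrac d{dt}\big(\|\nabla\mathcal N\varphi\|^2+\lambda\|\nabla\mathcal N\sigma\|^2\big)+\lambda\|\sigma-\eta\varphi\|^2\le0 .$$

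So the state is zero at $u^*$ as well. Hence $u^*$ minimizes $j$, and by the first part it has no adjoint state. ∎

## References

1. E. Rocca, L. Scarpa, A. Signori, *Parameter identification for nonlocal phase field models for tumor growth via optimal control and asymptotic analysis*, Math. Models Methods Appl. Sci. 31 (2021); arXiv:2009.11159.
2. L. Scarpa, A. Signori, *On a class of non-local phase-field models for tumor growth with possibly singular potentials, chemotaxis, and active transport*, Nonlinearity 34 (2021); arXiv:2002.12702.
3. S. Frigeri, K. F. Lam, E. Rocca, *On a diffuse interface model for tumour growth with non-local interactions and degenerate mobilities*, in Springer INdAM Series 22 (2017).
4. S. Frigeri, K. F. Lam, A. Signori, *Strong well-posedness and inverse identification problem of a non-local phase field tumor model with degenerate mobilities*, arXiv:2004.04537.
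5. M. Fornoni, *Optimal distributed control for a viscous non-local tumour growth model*, arXiv:2304.08867.
6. M. Fornoni, *Maximal regularity and optimal control for a non-local Cahn–Hilliard tumour growth model*, arXiv:2402.04204.
7. E. Davoli, E. Rocca, L. Scarpa, L. Trussardi, *Local asymptotics and optimal control for a viscous Cahn–Hilliard-reaction-diffusion model for tumor growth*, arXiv:2311.10457.
8. M. Grasselli, L. Melzi, A. Signori, *On a non-local phase-field model for tumour growth with single-well Lennard-Jones potential*, arXiv:2503.10495.
9. A. Poiatti, *The 3D strict separation property for the nonlocal Cahn–Hilliard equation with singular potential*, arXiv:2303.07745.
10. A. Giorgini, *On the separation property and the global attractor for the nonlocal Cahn–Hilliard equation in three dimensions*, arXiv:2303.06013.
11. V. Barbu, *Necessary conditions for nonconvex distributed control problems governed by elliptic variational inequalities*, J. Math. Anal. Appl. 80 (1981).
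12. A. Miranville, S. Zelik, *Robust exponential attractors for Cahn–Hilliard type equations with singular potentials*, Math. Methods Appl. Sci. 27 (2004).
13. R. J. DiPerna, P.-L. Lions, *Ordinary differential equations, transport theory and Sobolev spaces*, Invent. Math. 98 (1989).
14. P.-L. Lions, *Mathematical Topics in Fluid Mechanics, Vol. 2*, Oxford University Press, 1998.
15. J. Simon, *Compact sets in the space $L^p(0,T;B)$*, Ann. Mat. Pura Appl. 146 (1987).
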